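# A short proof that the second Delannoy category has exactly two local abelian envelopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coulembier and Snowden embedded the second Delannoy category $\mathcal A$ in a new pre-Tannakian category $\mathcal D$, and proved that $\mathcal A$ has exactly two local abelian envelopes. We give a short proof of both results, over any field, starting from the known structure of the first Delannoy category. The main step is a formal dichotomy for tensor functors, which replaces their analysis of the derived category of presheaves on $\mathcal A$.

## 1. Introduction

Fix a field $k$. Tensor categories are additive, $k$-linear and symmetric monoidal, and tensor functors are $k$-linear and symmetric monoidal. Throughout, $\mathcal T$ is a rigid abelian tensor category in which $\operatorname{End}(\mathbf 1)$ is a field. It is *pre-Tannakian* if this field is $k$, objects have finite length, and Hom spaces are finite dimensional. We write $\mathrm{Tens}$ and $\mathrm{Tens}^{\rm ex}$ for the categories of tensor functors and exact tensor functors.

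A *word* is a word in the letters $\circ,\bullet$. We write $|\lambda|$ for the length of $\lambda$, $\lambda^\flat$ for $\lambda$ without its last letter, and $\lambda^\vee$ for $\lambda$ with the two letters exchanged.

### Known results

Harman and Snowden [HS] constructed the first and second Delannoy categories $\mathcal C$ and $\mathcal A$. The category $\mathcal C$ is semisimple, and Harman, Snowden and Snyder [HSS] determined its structure. Coulembier, Harman and Snowden [CHS] constructed a faithful tensor functor $\Phi\colon\mathcal A\to\mathcal C$. They showed that $\mathcal A$ has at least two local abelian envelopes in the sense of [Co]. There is also a non-faithful tensor functor $\Theta\colon\mathcal A\to\mathrm{Vec}$. These categories and functors are defined in §2, and the abelian category $\mathcal D$ is defined in §3.

**Theorem** (Coulembier–Snowden [CS]).

**(A)** *The indecomposable objects $M_\lambda$ of $\mathcal A$ are indexed by words. The morphisms between them have a basis consisting of the identities and maps*
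$$d_\lambda\colon M_{\lambda\circ}\to M_\lambda,\qquad u_\lambda\colon M_\lambda\to M_{\lambda\bullet},\qquad u_\lambda d_\lambda\colon M_{\lambda\circ}\to M_{\lambda\bullet}.$$

**(B)** *There is an equivalence $\Psi$ from $\mathcal A$ onto the category of tilting modules in $\mathcal D$. The tensor product of $\mathcal A$ extends uniquely to an exact tensor product on $\mathcal D$, which makes $\mathcal D$ pre-Tannakian.*

**(C)** *For every $\mathcal T$, composition with $\Phi,\Psi,\Theta$ is an equivalence*
$$\mathrm{Tens}^{\rm ex}(\mathcal C,\mathcal T)\ \sqcup\ \mathrm{Tens}^{\rm ex}(\mathcal D,\mathcal T)\ \sqcup\ \mathrm{Tens}^{\rm ex}(\mathrm{Vec},\mathcal T)\ \longrightarrow\ \mathrm{Tens}(\mathcal A,\mathcal T).$$
*The faithful functors correspond to the first two terms. Thus $\mathcal A$ has exactly two local abelian envelopes, $\Phi$ and $\Psi$.*

These are Theorems 1–3 of [CS], with the last in the strong form of [CS, §§9.1–9.2]. The proof in [CS] is the only one I know of. General results on tensor structures and envelopes for tilting categories appear in [FG] and [FGH]. The criterion of [FGH] produces a unique envelope, so it cannot apply to $\mathcal A$.

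### What is new

The contribution of this paper is a simpler proof, with three new arguments.

1. In [CS, §§7–8], the proof of (C) rests on a semi-orthogonal decomposition of the bounded derived category of presheaves on $\mathcal A$, and on its compatibility with the derived tensor product. This requires Ext calculations, three derived functors, and a bound on Tor that uses the tensor product rule for the $M_\lambda$. We replace all of this by a general dichotomy (Proposition 3), whose hypothesis is read off from (A). The decomposition itself, Theorem 4 of [CS], is neither used nor reproved.
2. A length count shows that the $M_\lambda$ are all the indecomposables. It replaces the analysis of Delannoy paths in [CS, §§5.3–5.4].
3. The tensor structure on $\mathcal D$ follows by adjunction from an intrinsic description of a t-structure. This replaces the inductions over simple objects in [CS, §6.6].

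The objects and complexes we use come from [CS]. So do Steps 1 and 3 of §2.3, the realization of $\mathcal D$ as a heart in $K^b(\mathcal A)$, the method of extending functors to that heart, and the idea of using that $\mathcal T$ has no tensor zero divisors. No result of [CS] or [CHS] is assumed.

Besides the facts about $\mathcal C$ stated in §2.1, we use elementary homological algebra and the following standard facts [DM, §1]. In $\mathcal T$, the tensor product is exact, so the Künneth formula holds for bounded above complexes. A tensor product of nonzero objects of $\mathcal T$ is nonzero. Exact tensor functors between such categories are faithful. Morphisms of tensor functors between rigid categories are invertible.

## 2. The category $\mathcal A$

### 2.1. Definitions

For a totally ordered set $\Omega$, let $\Omega^{(n)}$ be the set of strictly increasing $n$-tuples. Let $\mathbb G=\operatorname{Aut}(\mathbf R,<)$. A *$\mathbb G$-set* means a finite disjoint union of sets $\mathbf R^{(n)}$; this class is closed under products. A *matrix* from $X$ to $Y$ is a $\mathbb G$-invariant function $Y\times X\to k$. Matrices compose by
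$$(gf)(z,x)=\int_Y g(z,y)f(y,x)\,dy .$$

The integral has the following meaning. The coordinates of $x$ and $z$ cut $\mathbf R$ into points and open intervals. We call the intervals *gaps*, and the last one the *top gap*. This cuts $Y$ into finitely many cells on which the integrand is constant. Each cell is a product of points and of sets $U^{(r)}$, with $U$ a gap and $r\ge1$. Measures are multiplicative, points have measure $1$, and
$$\mu_1(U^{(r)})=(-1)^r,\qquad \mu_2(U^{(r)})=\begin{cases}0&\text{if $U$ is the top gap,}\\(-1)^r&\text{otherwise.}\end{cases}$$

The categories $\mathcal C$ and $\mathcal A$ are the idempotent completions of the matrix categories for $\mu_1$ and $\mu_2$. Their Hom spaces are finite dimensional, so the Krull–Schmidt theorem holds. They are rigid tensor categories: the tensor product is the product of $\mathbb G$-sets, each $\mathbb G$-set is self-dual, and the dual of a matrix is its transpose. Write $C_n\in\mathcal C$ and $A_n\in\mathcal A$ for the object $\mathbf R^{(n)}$.

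For a word $\lambda$ of length $n$, let $E_\lambda$ be the indicator function of the pairs $(y,x)\in\mathbf R^{(n)}\times\mathbf R^{(n)}$ such that
$$y_i\le x_i\ \text{ if }\lambda_i=\bullet,\qquad x_i\le y_i\ \text{ if }\lambda_i=\circ,\qquad \max(x_i,y_i)<\min(x_{i+1},y_{i+1})\ \text{ if }i<n.$$

**Facts about $\mathcal C$** [HSS, §§4–5]. *The category $\mathcal C$ is semisimple. Each $E_\lambda$ is an idempotent in $\mathcal C$, and the images $L_\lambda$ are the simple objects, without repetition. We have $\operatorname{End}(L_\lambda)=k$ and $\dim L_\lambda=(-1)^{|\lambda|}$. The multiplicity of $L_\lambda$ in $C_n$ is $\binom n{|\lambda|}$, so $C_n$ has length $3^n$.*

### 2.2. Three functors

A matrix depends only on the relative order of the coordinates of its arguments. It therefore still makes sense when $\mathbf R$ is replaced by $\overline{\mathbf R}=\mathbf R\cup\{\infty\}$. This replacement respects products and turns $\mathbf R^{(n)}$ into the $\mathbb G$-set $\mathbf R^{(n)}\sqcup\mathbf R^{(n-1)}$.

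The top gap $U$ of a finite subset of $\overline{\mathbf R}$ is either empty or of the form $(a,\infty]$. In both cases $\mu_1(U^{(r)})=0$ for $r\ge1$; in the second case the value is $(-1)^r+(-1)^{r-1}$. The other gaps are nonempty open intervals. So composition with $\mu_1$ over $\overline{\mathbf R}$ is given by the same formula as composition with $\mu_2$ over $\mathbf R$. We obtain a faithful tensor functor
$$\Phi\colon\mathcal A\to\mathcal C,\qquad \Phi A_n=C_n\oplus C_{n-1}\qquad(C_{-1}=0).$$

If $x$ and $z$ are fixed points, they have no coordinates, and only the fixed points of $Y$ contribute to the $\mu_2$-integral. So restricting matrices to fixed points gives a tensor functor
$$\Theta\colon\mathcal A\to\mathrm{Vec},\qquad \Theta A_n=0\quad(n\ge1).$$

Finally, there is a linear functor
$$I\colon\mathcal C\to\mathcal A,\qquad IC_n=A_{n+1},\qquad (If)\big((y,t),(x,s)\big)=\delta_{s,t}\,f(y,x).$$
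It respects composition because $(Ig)(If)$ is an integral over tuples in $(-\infty,s)\cong\mathbf R$, where $\mu_2$ agrees with $\mu_1$.

### 2.3. Proof of (A)

**Step 1: the objects.** Put $M_\varnothing=\mathbf 1$, and let $|\lambda|=n\ge1$. If $E_\lambda(z,y)E_\lambda(y,x)\ne0$, then $y_n\le\max(x_n,z_n)$. So the top gap does not contribute to $E_\lambda^2$, and $E_\lambda$ is also idempotent in $\mathcal A$. Let $M_\lambda$ be its image. Transposition gives $M_\lambda^*=M_{\lambda^\vee}$.

The inequality between $x_n$ and $y_n$ makes $\Phi E_\lambda$ block triangular on $C_n\oplus C_{n-1}$. Its diagonal blocks are $E_\lambda$ and $E_{\lambda^\flat}$. Hence
$$\Phi M_\lambda\cong L_\lambda\oplus L_{\lambda^\flat},\tag{1}$$
and the $M_\lambda$ are pairwise non-isomorphic.

For $f\in\operatorname{End}(M_\lambda)$, let $\Phi f$ act on the two summands by scalars $a$ and $b$. Tensor functors preserve traces, so
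$$\pm(a-b)=\operatorname{tr}\Phi f=\operatorname{tr}\Theta f=0.$$
As $\Phi$ is faithful, $\operatorname{End}(M_\lambda)=k$.

**Step 2: there are no other indecomposables.** Let $|\nu|=n+1$. Since $M_\nu$ is an indecomposable summand of $A_{n+1}=IC_n$, it is a summand of $IL_\mu$ for some $\mu$ with $|\mu|\le n$. If $|\mu|<n$, then $M_\nu$ is a summand of $IC_{n-1}=A_n$. This is impossible, as $L_\nu$ does not occur in $\Phi A_n$. So $|\mu|=n$.

It follows that $M_\nu$ occurs at least $\binom mn$ times in $A_{m+1}=IC_m$. By (1), the image under $\Phi$ of all these summands together has length
$$\sum_n 2\cdot2^{n+1}\binom mn=4\cdot3^m=3^{m+1}+3^m.$$
This is the length of $\Phi A_{m+1}$. As $\Phi$ is faithful, these summands exhaust $A_{m+1}$.

**Step 3: the morphisms.** By (1), the images under $\Phi$ of two distinct indecomposables share at most one simple summand. Moreover, $L_\lambda$ occurs exactly in the images of the triple $M_{\lambda\circ},M_\lambda,M_{\lambda\bullet}$. So a nonzero map between distinct indecomposables lies within one such triple, is unique up to scalar, and is invertible on $L_\lambda$ after applying $\Phi$.

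In particular, nonzero maps within a triple have nonzero composite. Nonzero maps cannot go in both directions between distinct indecomposables, since by Step 1 they would be isomorphisms. It therefore suffices to construct $u_\lambda\neq0$ and to put $d_\lambda=u_{\lambda^\vee}^*$.

Let $n=|\lambda|$, and define $p\colon A_n\to A_{n+1}$ by $p((y,t),x)=\delta_{x,y}$. Then
$$(E_{\lambda\bullet}\,p)\big((x,s),x\big)=\mu_2\big([s,\infty)\big)=1.$$
So some summand $M_\mu$ of $A_n$ has a nonzero map to $M_{\lambda\bullet}$. Since $|\mu|\le n$, we must have $\mu=\lambda$. ∎

## 3. The category $\mathcal D$

### 3.1. Definition

We follow the conventions of [CS, §6.1]. A word is *alternating* if adjacent letters differ. Write $\lambda\to\mu$ if one of the following holds:

- $\lambda=\mu$;
- $\mu=\lambda w$, with $w$ alternating and ending in $\circ$;
- $\lambda=\mu w$, with $w$ alternating and ending in $\bullet$.

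The linear category $\mathfrak D$ has the words as objects and one basis morphism for each relation $\lambda\to\mu$. The composite $\lambda\to\mu\to\nu$ is the basis morphism $\lambda\to\nu$ if that exists, and is zero otherwise. Let $\mathcal D$ be the category of linear functors $\mathfrak D\to\mathrm{Vec}$ of finite total dimension. Its simple objects are the one-dimensional modules $S_\lambda$ supported at a single word.

To picture $\mathfrak D$, call a maximal sequence of words $z_0,z_1,z_2,\dots$ a *zigzag* if each term is obtained by appending a letter to the previous one, and the appended letters alternate. Two distinct words lie on at most one zigzag, and they do so exactly when they are related by $\to$. Each zigzag is totally ordered by $\to$, as in
$$\cdots\to{\circ}{\bullet}{\circ}{\bullet}\to{\circ}{\bullet}\to\varnothing\to{\circ}\to{\circ}{\bullet}{\circ}\to\cdots.$$
Three pairwise related words lie on the zigzag through the shortest and the longest. So a composite of basis morphisms is nonzero exactly when it stays on one zigzag.

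A nonempty word $\lambda$ is a term $z_i$ with $i\ge1$ of a unique zigzag. The set $\{z_0,\dots,z_i\}$ is an interval for $\to$. The word $\lambda$ is its last element if $\lambda$ ends in $\circ$, and its first element otherwise. Let $T_\lambda$ be the module equal to $k$ on this interval, with identity maps, and zero elsewhere. Put $T_\varnothing=S_\varnothing$. The *tilting modules* are the finite direct sums of the $T_\lambda$.

Set
$$(\Delta_\lambda,\nabla_\lambda)=\begin{cases}(S_\lambda,T_\lambda)&\text{if $\lambda$ ends in $\circ$,}\\ (T_\lambda,S_\lambda)&\text{otherwise.}\end{cases}$$
Thus $\Delta_\lambda$ is supported on the $\mu$ with $\lambda\to\mu$ and $|\mu|\le|\lambda|$. Removing the longest word from an interval gives exact sequences
$$0\to\Delta_{\lambda\circ}\to T_{\lambda\circ}\to\Delta_\lambda\to0,\qquad 0\to\nabla_\lambda\to T_{\lambda\bullet}\to\nabla_{\lambda\bullet}\to0.\tag{2}$$

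### 3.2. The derived category

The next lemma is proved by the usual highest weight argument [CPS].

**Lemma 1.** *The space $\operatorname{Ext}^i_{\mathcal D}(\Delta_\lambda,\nabla_\mu)$ is $k$ if $i=0$ and $\lambda=\mu$, and is zero otherwise.*

*Proof.* Let $\mathcal D_n$ consist of the modules supported on words of length at most $n$. Every bounded complex lies in some $\mathcal D_n$, so it suffices to compute in $\mathcal D_n$ for all large $n$.

The words of length at most $n$ meet each zigzag in an interval. Discarding the longer words from $\operatorname{Hom}_{\mathfrak D}(\lambda,-)$ therefore gives a quotient module $\Pi_\lambda$. It represents $V\mapsto V(\lambda)$ on $\mathcal D_n$, so it is projective there.

The kernel of $\Pi_\lambda\to\Delta_\lambda$ has composition factors $S_\nu$ with $\lambda\to\nu$ and $|\nu|>|\lambda|$. Each such $\nu$ ends in $\circ$, so $S_\nu=\Delta_\nu$. Descending induction on $|\lambda|$ now shows that
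$$\operatorname{Ext}^*_{\mathcal D_n}(\Delta_\lambda,V)=V(\lambda),\ \text{ in degree }0,\qquad\text{for all }V\in\mathcal D_{|\lambda|},$$
because the factors of the kernel contribute $V(\nu)=0$.

This proves the lemma when $|\mu|\le|\lambda|$. Exchanging the letters reverses $\to$. Together with vector space duality, this gives a duality of $\mathcal D$ exchanging $\Delta_\lambda$ and $\nabla_{\lambda^\vee}$, which proves the other case. ∎

By (2), $T_\alpha$ is filtered by the $\Delta_\lambda$ with $\alpha\in\{\lambda\circ,\lambda\}$, and $T_\beta$ is filtered by the $\nabla_\lambda$ with $\beta\in\{\lambda,\lambda\bullet\}$. Lemma 1 gives $\operatorname{Ext}^{>0}(T_\alpha,T_\beta)=0$. It also shows that $\dim\operatorname{Hom}(T_\alpha,T_\beta)$ is the number of $\lambda$ satisfying both conditions. By (A), this number is $\dim\operatorname{Hom}(M_\alpha,M_\beta)$.

Put $\Psi M_\lambda=T_\lambda$, and let $\Psi d_\lambda$ and $\Psi u_\lambda$ be the two halves of the chain
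$$T_{\lambda\circ}\twoheadrightarrow\Delta_\lambda\hookrightarrow T_\lambda\twoheadrightarrow\nabla_\lambda\hookrightarrow T_{\lambda\bullet}.$$
The composite of this chain is nonzero at $\lambda$. Apart from $u_\lambda d_\lambda$, every composite of two non-identity basis morphisms of $\mathcal A$ lies in a zero Hom space. Hence $\Psi\colon\mathcal A\to\mathcal D$ is a well-defined fully faithful functor.

For each word $\kappa$ not ending in $\circ$, define the *ray*
$$R_\kappa=\big[\cdots\xrightarrow{d}M_{\kappa\circ\circ}\xrightarrow{d}M_{\kappa\circ}\xrightarrow{d}M_\kappa\big],$$
a cochain complex with $M_\kappa$ in degree $0$. Let $R_{\kappa,i}$ be its piece $[M_{\kappa\circ^i}\to\cdots\to M_\kappa]$, placed in degrees $0,\dots,i$. The dual $R_{\kappa,i}^*$ is $[M_{\kappa^\vee}\to\cdots\to M_{\kappa^\vee\bullet^i}]$, in degrees $-i,\dots,0$.

We apply functors to complexes termwise. Splicing the sequences (2) gives quasi-isomorphisms
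$$\Psi R_\kappa\simeq0,\qquad \Psi R_{\kappa,i}\simeq\Delta_{\kappa\circ^i},\qquad \Psi(R_{\kappa,i}^*)\simeq\nabla_{\kappa^\vee\bullet^i}.\tag{3}$$

The functor $\Psi\colon K^b(\mathcal A)\to D^b(\mathcal D)$ is fully faithful, because higher Ext groups between tilting modules vanish. Every simple module is a $\Delta$ or a $\nabla$, so it lies in the image by (3). This functor is therefore an equivalence.

### 3.3. Proof of (B)

The rigid tensor category $K=K^b(\mathcal A)$ now has a bounded t-structure. Its heart $\mathcal H$ contains $\mathcal A$, and $H^0\Psi\colon\mathcal H\to\mathcal D$ is an equivalence.

By (2), $S_\lambda$ is a quotient of $T_{\lambda\circ}$ and a submodule of $T_{\lambda\bullet}$. So every nonzero object of $\mathcal H$ has nonzero maps from and to objects of $\mathcal A$. Applying this to the lowest and highest cohomology of $X\in K$ gives
$$\begin{aligned}X\in K^{\ge0}&\iff\operatorname{Hom}(M,X[i])=0\quad\text{for all }M\in\mathcal A,\ i<0,\\ X\in K^{\le0}&\iff\operatorname{Hom}(X,M[i])=0\quad\text{for all }M\in\mathcal A,\ i<0.\end{aligned}$$
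Since $\mathcal A$ is closed under duals and tensor products, it follows that duality exchanges $K^{\ge0}$ and $K^{\le0}$, and that tensoring with an object of $\mathcal A$ preserves both.

Let $X,Y\in K^{\ge0}$ and $M\in\mathcal A$. Then $X^*\otimes M\in K^{\le0}$, so for $i<0$ we have
$$\operatorname{Hom}(M,X\otimes Y[i])=\operatorname{Hom}(X^*\otimes M,Y[i])=0.$$
Thus $K^{\ge0}$ is closed under tensor products. By duality, so is $K^{\le0}$.

Hence $\mathcal H$ is a rigid tensor subcategory of $K$. Transporting its structure to $\mathcal D$ makes $\mathcal D$ pre-Tannakian and $\Psi$ a tensor functor. Conversely, for any exact tensor product on $\mathcal D$ extending that of $\mathcal A$, the Künneth formula makes $H^0\Psi\colon\mathcal H\to\mathcal D$ a tensor equivalence extending $\Psi$. This proves uniqueness. ∎

## 4. A dichotomy for tensor functors

In this section $\mathcal A$ may be any rigid tensor category. Let $\Gamma\colon\mathcal A\to\mathcal S$ be a tensor functor to a semisimple pre-Tannakian category. We work in the homotopy category $K^-(\mathcal A)$ of bounded above complexes, which is a tensor category.

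Call $P\in K^-(\mathcal A)$ *$\Gamma$-local*, or just *local*, if the map of complexes
$$\operatorname{Hom}_{\mathcal A}(M,P)\to\operatorname{Hom}_{\mathcal S}(\Gamma M,\Gamma P)$$
is a quasi-isomorphism for every $M\in\mathcal A$.

**Lemma 2.** *Let $P$ be local and let $X\in K^-(\mathcal A)$. Then $X\otimes P$ is local, and*
$$\Gamma\colon\operatorname{Hom}_{K^-(\mathcal A)}(X,P)\to\operatorname{Hom}_{K^-(\mathcal S)}(\Gamma X,\Gamma P)$$
*is bijective.*

*Proof.* Let $W(X,Y)$ be the cone of the map from the Hom complex of $(X,Y)$ to that of $(\Gamma X,\Gamma Y)$. It suffices to show that $W(X,P)$ and $W(M,X\otimes P)$ are acyclic, for all $M\in\mathcal A$.

If $X\in\mathcal A$, this follows from the definition and the isomorphism $W(M,X\otimes P)\cong W(X^*\otimes M,P)$. For bounded $X$ it follows by induction on the number of terms.

A general $X$ is the union of its bounded subcomplexes $X_m$, consisting of the terms in degrees $\ge-m$. Then $W(M,X\otimes P)$ is the direct limit of the acyclic complexes $W(M,X_m\otimes P)$, so it is acyclic. Also $W(X,P)$ is the inverse limit of the acyclic complexes $W(X_m,P)$ along surjections, so it is acyclic too [W, Theorem 3.5.8]. ∎

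From now on, assume:

> **(H)** Every simple object of $\mathcal S$ is homotopy equivalent to $\Gamma P$ for some local $P$.

Let $\mathcal L\subset K^-(\mathcal A)$ be the full subcategory of local $P$ such that $\Gamma P$ has cohomology only in degree $0$. Every complex over $\mathcal S$ is homotopy equivalent to its cohomology. So Lemma 2 and (H) show that $\mathcal L$ is closed under tensor products and that $H^0\Gamma\colon\mathcal L\to\mathcal S$ is an equivalence.

Choose $Q\in\mathcal L$ with $\mathbf 1\cong\Gamma Q$. By Lemma 2, this isomorphism lifts to a map $\eta\colon\mathbf 1\to Q$. Let $N$ be the cone of $\eta$. For local $P$, the complex $N\otimes P$ is local and $\Gamma(N\otimes P)\cong0$. Applying Lemma 2 to its identity map gives
$$N\otimes P\cong0\qquad\text{for every local }P.\tag{4}$$

In other words, $\eta\otimes P$ is invertible. So $\mathcal L$ is a tensor category with unit $Q$, and $H^0\Gamma\colon\mathcal L\to\mathcal S$ is a tensor equivalence. (Thus $Q$ is a tensor idempotent in the sense of [BF].)

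For $M\in\mathcal A$, put
$$\ell M=Q\otimes M\in\mathcal L,\qquad \eta_M=\eta\otimes M\colon M\to\ell M.$$
Then $\ell\colon\mathcal A\to\mathcal L$ is a tensor functor. Its structure map $\ell M\otimes\ell M'\to\ell(M\otimes M')$ is the unique map carrying $\eta_M\otimes\eta_{M'}$ to $\eta_{M\otimes M'}$. These maps exist, are invertible and are coherent, because $\Gamma$ inverts $\eta$ and is bijective on maps into local complexes.

**Proposition 3.** *Assume (H), and let $F\colon\mathcal A\to\mathcal T$ be a tensor functor. Then either $FP$ is acyclic for every local $P$, or $F\cong G\Gamma$ for an exact tensor functor $G\colon\mathcal S\to\mathcal T$.*

*Proof.* By (4) and the Künneth formula,
$$H^*(FN)\otimes H^*(FP)=0$$
for every local $P$. Suppose some $FP$ is not acyclic. Then $FN$ is acyclic, since nonzero objects of $\mathcal T$ have nonzero tensor product. So $F\eta_M\colon FM\to F\ell M$ is a quasi-isomorphism for every $M\in\mathcal A$.

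Now let $X\in\mathcal L$, with degree $0$ term $X^0$. By semisimplicity, $H^0\Gamma X$ is a summand of $\Gamma X^0\cong H^0\Gamma(\ell X^0)$. So $X$ is a summand of $\ell X^0$, and $FX$ has cohomology only in degree $0$.

By the Künneth formula, $H^0F\colon\mathcal L\to\mathcal T$ is therefore a tensor functor, with unit isomorphism $H^0F\eta$. The maps $\eta_M$ induce isomorphisms of tensor functors
$$F\cong(H^0F)\,\ell,\qquad\Gamma\cong(H^0\Gamma)\,\ell.$$
Take $G=(H^0F)(H^0\Gamma)^{-1}$. It is exact because $\mathcal S$ is semisimple. ∎

## 5. Proof of (C)

We return to the second Delannoy category. The next lemma shows that $\Phi$ and $\Theta$ satisfy (H), and that every ray is local for one of them.

**Lemma 4.** *The ray $R_\varnothing$ is $\Theta$-local, with $\Theta R_\varnothing=k$. The ray $R_{\lambda\bullet}$ is $\Phi$-local, with $\Phi R_{\lambda\bullet}\simeq L_\lambda$.*

*Proof.* By (A), for $i\ge1$ the only basis morphisms into $M_{\kappa\circ^i}$ are the identity and $d_{\kappa\circ^i}$. For $i\ge0$, the differential of $\bigoplus_\mu\operatorname{Hom}(M_\mu,R_\kappa)$ sends the identity of $M_{\kappa\circ^{i+1}}$ to $d_{\kappa\circ^i}$. So the cohomology of this complex lies in degree $0$. It has as a basis the basis morphisms into $M_\kappa$ other than $d_\kappa$.

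For $\kappa=\varnothing$, only the identity of $\mathbf 1$ remains. Since $\Theta$ kills every other indecomposable, this proves the first claim.

Let $\kappa=\lambda\bullet$. Each $\Phi d_\nu$ is invertible on $L_\nu$. So by (1), all summands of $\Phi R_\kappa$ cancel in pairs, except for $L_\lambda$ in degree $0$. The remaining basis morphisms are
$$u_\lambda d_\lambda,\qquad u_\lambda,\qquad \mathrm{id}_{M_{\lambda\bullet}}.$$
There is one for each of the three words $\mu$ such that $L_\lambda$ occurs in $\Phi M_\mu$. After applying $\Phi$, each is invertible on $L_\lambda$, so it spans $\operatorname{Hom}(\Phi M_\mu,L_\lambda)$. This proves the second claim. ∎

**Every tensor functor factors.** Suppose that $F\colon\mathcal A\to\mathcal T$ is not isomorphic to $G\Phi$ or $G\Theta$ for any exact tensor functor $G$. By Proposition 3 and Lemma 4, every $FR_\kappa$ is acyclic. Hence $FR_{\kappa,i}$ and its dual $F(R_{\kappa,i}^*)$ have cohomology only in degree $0$.

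By (3), every simple object of $\mathcal H$ is isomorphic to some $R_{\kappa,i}$ or $R_{\kappa,i}^*$. Short exact sequences in $\mathcal H$ are triangles in $K^b(\mathcal A)$. The long exact cohomology sequence and induction on length therefore show that $FX$ has cohomology only in degree $0$ for every $X\in\mathcal H$, and that $H^0F\colon\mathcal H\to\mathcal T$ is exact.

By the Künneth formula, $H^0F$ is a tensor functor on $\mathcal H$, and it restricts to $F$ on $\mathcal A$. Since $\mathcal H\simeq\mathcal D$, we get $F\cong G\Psi$ with $G$ an exact tensor functor.

**The three cases are disjoint.** For exact $G$, the functors $G\Phi$ and $G\Psi$ are faithful, while $G\Theta$ is not. Also $G\Phi R_\bullet\simeq\mathbf 1$, while $G\Psi R_\bullet$ is acyclic by (3). Morphisms of tensor functors are invertible, so there are none between functors in different cases.

**Morphisms extend uniquely.** This is the usual termwise argument, used also in [FGH]. Let $\Gamma\colon\mathcal A\to\mathcal S$ be one of $\Phi,\Theta,\Psi$. In the first two cases, take $\mathcal L,\ell,\eta_M$ as in §4. For $\Psi$, let $\mathcal L=\mathcal H$, let $\ell$ be the inclusion, and let $\eta_M=\mathrm{id}$. In all cases $H^0\Gamma\colon\mathcal L\to\mathcal S$ is a tensor equivalence.

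Let $G,G'\colon\mathcal S\to\mathcal T$ be exact tensor functors, and let $\alpha\colon G\Gamma\to G'\Gamma$ be a morphism of tensor functors. Applying $\alpha$ termwise and taking $H^0$ gives maps
$$G(H^0\Gamma X)\to G'(H^0\Gamma X),$$
natural in $X\in K^-(\mathcal A)$ and compatible with the Künneth maps. Restricting to $\mathcal L$ gives a natural transformation $\beta\colon G\to G'$ compatible with tensor products. Naturality along $\eta_M$ shows that $\beta_{\Gamma M}=\alpha_M$; in particular $\beta$ respects units.

Finally, every object of $\mathcal S$ is isomorphic to some $H^0\Gamma X$, which is a subquotient of $\Gamma X^0$. As $G$ and $G'$ are exact, $\beta$ is the only extension of $\alpha$. This completes the proof of (C). ∎
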